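\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RB}{\mathbb{R}\mathcal{B}}
\newcommand{\RP}{\mathbb{R}\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Synthesis without transformers]{On the Bessmertny\u\i\ Class and the Synthesis of Networks without Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bessmertny\u\i\ class consists of the conductances of electrical networks built from $N$ kinds of elements and ideal transformers. We study when the transformers can be removed without changing the function. This is the several-variable form of the problem of Bott and Duffin. A function $f$ is shown to be the conductance of a finite transformerless network, with all pairs of nodes joined by elements of all kinds, if and only if it has a long resolvent representation with positive definite coefficients and a splitting $f=z_1g_1+\cdots+z_Ng_N$ in which the $g_k$ are positive and linear in the state of that representation. The criterion is decidable. It holds on a nonempty open set of rational functions of each degree, and for positive real functions of three variables in general position. We also construct a function of three variables in the Bessmertny\u\i\ class which is not the conductance of any finite transformerless network. This answers, for every $N\geq3$, a question of Prasolov and Skopenkov on tilings by rectangles of $N$ given shapes.
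\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}
Bessmertny\u\i's thesis \cite{Bes}, partly translated in \cite{Bes1}, determines the functions which describe passive electrical networks when the values $z_1,\ldots,z_N$ of the elements are independent variables and ideal transformers are admitted. For one pair of terminals, the nonzero functions obtained are those with a \emph{long resolvent representation}
\begin{equation}\label{eq:lr}
f(z)=\ip{A(z)^{-1}\ell}{\ell}^{-1},\qquad A(z)=z_1A_1+\cdots+z_NA_N.
\end{equation}
Here $\ell\in\R^n$ is nonzero, and the $A_k$ are real positive semidefinite (PSD) matrices with positive definite sum. We write $\RB_N$ for this class. It is contained in the class $\RP_N$ of real rational functions which are homogeneous of degree one and are holomorphic with positive real part when all $\operatorname{Re}z_k>0$. Kalyuzhny\u\i-Verbovetzki\u\i\ \cite{K} characterized the operator-valued version of the Bessmertny\u\i\ class by the identity
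\begin{equation}\label{eq:ker}
f(z)=\sum_{k=1}^Nz_k\Phi_k(z,\zeta)
\end{equation}
with PSD kernels $\Phi_k$. The rational counterpart was proved in \cite{BK}.

These results leave open whether the transformers are needed. Without them the matrices $A_k$ have to be graph Laplacians. Positive real functions of several variables have been used in network synthesis since \cite{OK}, and the following is known about ordinary networks.
\begin{itemize}
\item For $N\leq2$ every function in $\RP_N$ is the conductance of a series-parallel network. This is a form of Foster's theorem \cite{Fo}; see \cite{FLR,PS}.
\item Bott and Duffin \cite{BD} realized every rational positive real function of one variable $s$ without transformers, using elements proportional to $1$, $s$ and $1/s$. For $f\in\RP_3$ this gives a network which agrees with $f$ on the conic $z_2z_3=z_1^2$, but not necessarily elsewhere.
\item If a rectangle of ratio $c$ is tiled by rectangles of ratios $c_1,\ldots,c_N$, then $c=f(c_1,\ldots,c_N)$ for some $f\in\RP_N$ with rational coefficients \cite[Theorem 1.3]{PS}. The converse holds for $N\leq 2$ \cite{FLR}. Prasolov and Skopenkov asked whether it holds for $N\geq3$ \cite[Problem 1.4]{PS}, and showed that series-parallel networks no longer suffice. For $N\geq7$ a negative answer can be read off from the V\'amos example in \cite{KPV}, but that function is not realizable even with transformers.
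\end{itemize}
We are not aware of an earlier criterion for transformerless realizability of functions in $\RB_N$, $N\geq3$.

We give such a criterion for \emph{complete} networks, those in which no element value is zero. It rests on a simple observation. The current at a terminal is a sum of $N$ parts, one for each kind of element, and the maximum principle gives each part a definite sign. Conditions of this type go back to Fialkow and Gerst \cite{FG}. Our main theorem says that, for representations with positive definite coefficients, this is the only obstruction. The realization is exact and finite, though it may have many more than $n$ nodes. A similar enlargement of the state space occurs in the positive realization theorem of \cite{ADFB}. We also show that the obstruction does occur for $N=3$.

Section~\ref{sec:class} defines network functions and states the criterion. Section~\ref{sec:mon} studies systems of monotone maps, which are the objects dual to networks. Section~\ref{sec:real} completes the proof of the criterion. In Section~\ref{sec:cons} we apply it to several classes of functions. Section~\ref{sec:three} contains the example in three variables and its consequence for tilings. Section~\ref{sec:concl} lists what remains open.

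\section{The class of network functions}\label{sec:class}
\subsection{}
Let $e_1,\ldots,e_N$ be the standard basis of $\R^N$, let $e=(1,\ldots,1)$, and let
\[
\Delta=\{z\in\R^N:\ z_k\geq0,\ z_1+\cdots+z_N=1\}.
\]
A point $z$ is \emph{positive} if all $z_k>0$. The \emph{state} of the representation \eqref{eq:lr} is $V(z)=f(z)A(z)^{-1}\ell$. It is homogeneous of degree zero and satisfies
\begin{equation}\label{eq:state}
A(z)V(z)=f(z)\ell,\qquad \ip{\ell}{V(z)}=1.
\end{equation}
Conversely, \eqref{eq:state} implies \eqref{eq:lr}. For positive $z$, the state minimizes $\ip{A(z)V}{V}$ on the hyperplane $\ip{\ell}{V}=1$, and the minimum is $f(z)$. Differentiation gives
\begin{equation}\label{eq:der}
\partial_kf(z)=\ip{A_kV(z)}{V(z)}.
\end{equation}
The kernels in \eqref{eq:ker} can be taken to be $\ip{A_kV(z)}{V(\zeta)}$ for positive $z,\zeta$. The representation is \emph{definite} if every $A_k$ is positive definite. In that case $f$ and $V$ are continuous on $\Delta$, and \eqref{eq:state} holds there.

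A \emph{network} $G$ is a finite set $X$ of nodes with two distinct terminals $x_0,x_1\in X$, together with weights $c_k(x,y)=c_k(y,x)\geq0$ for $x\neq y$ and $k=1,\ldots,N$. We assume that the pairs with a nonzero weight form a connected graph on $X$. For positive $z$ the \emph{conductance} of $G$ is
\[
Y_G(z)=\min\Big\{\sum_kz_k\sum_{\{x,y\}}c_k(x,y)\big(U(x)-U(y)\big)^2:\ U(x_0)=0,\ U(x_1)=1\Big\}.
\]
No transformers are present. The network is \emph{complete} if all $c_k(x,y)$ are positive.

\begin{prop}\label{prop:nec}
The conductance $f$ of a network has a representation \eqref{eq:lr} for which there are vectors $\lambda_1,\ldots,\lambda_N$ such that
\begin{equation}\label{eq:split}
f(z)=\sum_{k=1}^Nz_kg_k(z),\qquad g_k(z)=\ip{\lambda_k}{V(z)},
\end{equation}
and $g_k\geq0$ at positive points. If the network is complete, the representation is definite and $g_k>0$ on $\Delta$.
\end{prop}
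\begin{proof}
Use the space of functions $U$ on $X$ with $U(x_0)=0$. Let $A_k$ be the $k$-th quadratic form in the definition of $Y_G$, and let $\ip{\ell}{U}=U(x_1)$. The state is the minimizing potential $U_z$, and $0\leq U_z\leq1$ by the maximum principle. Put $g_k(z)=\sum_yc_k(x_0,y)U_z(y)$. Then $\sum z_kg_k$ is the current at $x_0$, which equals $f$. For a complete network each $A_k$ is positive definite and $g_k\geq c_k(x_0,x_1)>0$.
\end{proof}

The next lemma restricts all representations of a given function. Arguments with Wronskians of this kind are used in \cite{KPV}.

\begin{lem}\label{lem:poly}
Let $f=p/q$, where $p$ and $q$ are real forms of degrees $d$ and $d-1$. For any representation \eqref{eq:lr} of $f$, the entries of $qV$ are forms of degree $d-1$ which vanish at all real common zeros of $p$ and $q$.
\end{lem}
\begin{proof}
We have $V=(\adj A)\ell/h$ with $h=\ip{(\adj A)\ell}{\ell}$. The form $h$ is a positive multiple of the determinant of the compression of $A(z)$ to $\ell^\perp$. Hence, for real $x$, the polynomial $t\mapsto h(x+te)$ has only real zeros and has the constant leading coefficient $h(e)>0$. Since $A(e)$ is positive definite, \eqref{eq:der} gives
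\begin{equation}\label{eq:wr}
|qV|^2\leq C\sum_k(q\,\partial_kp-p\,\partial_kq)
\end{equation}
at real points with $h\neq0$. Let $r/h$ be an entry of $qV$. For each real $x$, the function $r(x+te)/h(x+te)$ has only real poles in $t$, and it is locally bounded on the real line by \eqref{eq:wr}. So it is a polynomial in $t$. Therefore the remainder of $r(x+te)$ on division by $h(x+te)$ in $\R[x][t]$ is zero. Setting $t=0$ shows that $h$ divides $r$. The assertion on zeros follows from \eqref{eq:wr} by continuity.
\end{proof}

\subsection{}
Let $m(z)$ denote the column of all monomials of degree $d-1$. Our main result is the following.

\begin{thm}\label{thm:main}
For a rational function $f$ of $N$ variables, the following are equivalent.
\begin{description}
\item[(i)] $f$ is the conductance of a complete network.
\item[(ii)] $f$ has a definite representation \eqref{eq:lr} and a splitting \eqref{eq:split} with $g_k>0$ on $\Delta$ for all $k$.
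\item[(iii)] $f=p/q$, where $p,q$ are coprime real forms of degrees $d,d-1$ and $q>0$ on $\Delta$, and there are real PSD matrices $G_1,\ldots,G_N$ with a common range $R$, and vectors $\gamma_1,\ldots,\gamma_N\in R$, such that
\begin{equation}\label{eq:gram}
p(z)q(\zeta)=\sum_kz_k\ip{G_km(z)}{m(\zeta)},
\end{equation}
\[
p(z)=\sum_kz_k\ip{\gamma_k}{m(z)},\qquad \ip{\gamma_k}{m(z)}>0\ \text{ on }\Delta.
\]
\end{description}
\end{thm}

The implication (ii)$\Rightarrow$(i) is proved in Sections~\ref{sec:mon} and~\ref{sec:real}. We prove the others now.

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)$\Leftrightarrow$(iii)}]
The first implication is Proposition~\ref{prop:nec}.

Assume (ii), and write $f=p/q$ in lowest terms. The form $q$ divides $\ip{(\adj A)\ell}{\ell}$, so we may take $q>0$ on $\Delta$. By Lemma~\ref{lem:poly}, $qV=Tm$ for a constant matrix $T$. Then (iii) holds with $G_k=T^{\top}A_kT$ and $\gamma_k=T^{\top}\lambda_k$.

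Assume (iii). Let $A_k$ be the restriction of $G_k$ to $R$, which is positive definite. Let $V(z)$ be the orthogonal projection of $m(z)/q(z)$ onto $R$. The vectors $V(\zeta)$, $\zeta\in\Delta$, span $R$, and $\ip{A(z)V(z)}{V(\zeta)}=f(z)$. Put $\ell=A(e)V(e)/f(e)$. Then $\ip{\ell}{V(\zeta)}=1$, and $A(z)V(z)-f(z)\ell$ is orthogonal to $R$. Thus \eqref{eq:state} holds, and (ii) follows with $\lambda_k=\gamma_k$. Coprimality was not used in this direction.
\end{proof}

\section{Monotone systems}\label{sec:mon}
In this section and the next we assume condition (ii) of Theorem~\ref{thm:main}.

\subsection{}
We may suppose that
\begin{equation}\label{eq:star}
\lambda_k=A_kV_*\quad(k=1,\ldots,N),\qquad \ip{\ell}{V_*}=1,
\end{equation}
for some vector $V_*$. Indeed, replace $A_k$ and $\ell$ by
\[
\begin{bmatrix}A_k&\lambda_k\\ \lambda_k^{\top}&M\end{bmatrix},\qquad \begin{bmatrix}\ell\\1\end{bmatrix},
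\]
with $M$ so large that these matrices are positive definite. By \eqref{eq:split}, the relations \eqref{eq:state} hold with the same $f$ and the state $(V(z),0)$. Take $V_*=(0,1)$ and replace $\lambda_k$ by $(\lambda_k,M)$. The functions $g_k$ do not change.

The nodes of the network will be points of $\R^n$, and the potential at the node $x$ will be $\ip{x}{V(z)}$. The terminals will be $0$ and $\ell$. In view of the maximum principle, we look for the other nodes in
\[
\D=\{x\in\R^n:\ 0<\ip{x}{V(z)}<1\ \text{ for all }z\in\Delta\}.
\]
This set is open, convex and invariant under $x\mapsto\ell-x$. It contains the open segment $(0,\ell)$. Since $g_k>0$ on $\Delta$, it also contains $s\lambda_k$ for small $s>0$.

\begin{lem}\label{lem:normal}
Let $b\in\D$ be a boundary point of a convex set $Z$ which has a unique outer unit normal at $b$. Suppose that $v_1,\ldots,v_N\in\R^n$ satisfy $\sum A_kv_k\in\R\ell$ and
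\[
\ip{v_k}{b-x}\geq0\qquad\text{for all }x\in Z\cup\{0,\ell\}.
\]
Then all $v_k$ are zero.
\end{lem}
\begin{proof}
Let $\theta$ be the normal. Then $v_k=z_k\theta$ with $z_k\geq0$. If $z\neq0$, then $A(z)\theta\in\R\ell$, so $\theta=sV(z)$ with $s\neq0$. The inequality for $x=0$ gives $s>0$. The inequality for $x=\ell$ gives $s<0$.
\end{proof}

\subsection{}
A \emph{monotone system} on a set $X\subset\R^n$ consists of maps $\varphi_1,\ldots,\varphi_N:X\to\R^n$ and a function $J:X\to\R$ such that
\begin{equation}\label{eq:sys}
\ip{\varphi_k(x)-\varphi_k(y)}{x-y}\geq0,\qquad \sum_kA_k\varphi_k(x)=J(x)\ell
\end{equation}
for all $x,y\in X$. Pairing the second relation with $V_*$ gives
\begin{equation}\label{eq:J}
J=\sum_k\ip{\lambda_k}{\varphi_k}.
\end{equation}
A system is \emph{trivial} if it is the restriction of a system on $\R^n$ of the form $\varphi_k(x)=v_k+S_kx$ with $S_k$ skew-symmetric. For such a system $J$ is affine, and its derivative in the direction $\ell$ is $\dv(J\ell)=\sum\tr(A_kS_k)=0$. Trivial systems form a linear space. Subtracting one from a monotone system gives a monotone system, and does not change $J(\ell)-J(0)$.

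We shall use three standard facts about monotone maps; see \cite{AA}.
\begin{description}
\item[(M1)] If $x\in X$ is interior to the convex hull of a finite set $Y\subset X$, then $|\varphi_k(x)|\leq C\max_Y|\varphi_k|$. The constant depends only on $Y$ and on the distance from $x$ to the boundary of the hull. This follows from $\ip{\varphi_k(x)}{y-x}\leq\ip{\varphi_k(y)}{y-x}$.
\item[(M2)] A monotone map on an open set is continuous almost everywhere.
\item[(M3)] Let $Q\subset X$ be a countable dense subset of an open set $\Omega$. A system on $X$ which is locally bounded on $X\cap\Omega$ extends to $X\cup\Omega$, by taking subsequential limits along points of $Q$. If locally uniformly bounded systems on $\Omega$ converge on $Q$, then they converge to such an extension of their limit at each of its points of continuity.
\end{description}

The following unique continuation property is modelled on Holmgren's theorem.

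\begin{lem}\label{lem:cont}
Let $\Omega\subset\D$ be an open convex set containing $(0,\ell)$. A monotone system on $\Omega$ which vanishes in a neighborhood of $(0,\ell)$ vanishes on $\Omega$.
\end{lem}
\begin{proof}
Let $Z$ be the interior of the set where all $\varphi_k$ vanish. It is convex by (M1), and its closure contains $0$ and $\ell$. Suppose $Z\neq\Omega$. Points with a unique outer normal are dense in $\partial Z$ (see \cite[Theorem 25.5]{Ro}), so there is such a point $b\in\partial Z\cap\Omega$. There are points $x_\nu\to b$ at which the vector $(\varphi_1(x_\nu),\ldots,\varphi_N(x_\nu))$ is nonzero. Normalize these vectors and pass to a limit $(v_1,\ldots,v_N)\neq0$. For $x\in Z$ we have $\ip{\varphi_k(x_\nu)}{x_\nu-x}\geq0$, and hence $\ip{v_k}{b-x}\geq0$. Also $\sum A_kv_k\in\R\ell$. This contradicts Lemma~\ref{lem:normal}.
\end{proof}

For $\kappa,t>0$ let $B_t$ be the closed ball with center $t\ell$ and radius $\kappa t$. Let $a(t)$ be the mean value of $J$ over $B_t$.

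\begin{lem}\label{lem:mean}
The following holds for all sufficiently small $\kappa>0$. If a monotone system is defined on an open set containing the balls $B_t$, $0<t\leq T$, then $a$ is nondecreasing on $(0,T]$. If $a$ is constant, then the system is trivial on the union of the interiors of these balls.
\end{lem}
\begin{proof}
Suppose first that the system is smooth. The symmetric part $\sigma_k$ of the Jacobian matrix of $\varphi_k$ is PSD. Taking the divergence in \eqref{eq:sys} gives
\[
\mu:=\ip{\ell}{\nabla J}=\sum_k\tr(A_k\sigma_k)\geq c\sum_k\|\sigma_k\|,
\]
where $c>0$ because the $A_k$ are positive definite. We have $\nabla^2\varphi_k=2\dv\sigma_k-\nabla\tr\sigma_k$, where $\nabla^2$ is the Laplacian. By \eqref{eq:J}, it follows that $\nabla J-F$ is divergence free, where
\[
F=\sum_k\big(2\sigma_k\lambda_k-(\tr\sigma_k)\lambda_k\big),\qquad |F|\leq C\mu.
\]
The constant $C$ depends only on the $A_k$ and $\lambda_k$.

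Parametrize $B_t$ by $t\ell+\kappa ty$, $|y|\leq1$. The vector $y$ is the gradient of $(|y|^2-1)/2$, which vanishes on the unit sphere. So $\ip{y}{\nabla J-F}$ has mean zero over the ball. Therefore $a'(t)$, which is the mean of $\ip{\ell+\kappa y}{\nabla J}$, equals the mean of $\mu+\kappa\ip{y}{F}$. For $\kappa\leq1/(2C)$ we get
\begin{equation}\label{eq:mean}
a(t_2)-a(t_1)\geq\frac12\int_{t_1}^{t_2}\frac1{|B_t|}\int_{B_t}\mu\,dx\,dt,\qquad t_1<t_2.
\end{equation}

A general system is locally bounded and measurable by (M1) and (M2). Its mollifications are smooth monotone systems, so $a$ is nondecreasing. If $a$ is constant, then \eqref{eq:mean} shows that the symmetric gradients of the mollifications tend to zero in $L^1_{\rm loc}$ on the union of the open balls. This union is connected, so the system agrees there almost everywhere with a trivial one. By (M1), applied to the difference, they agree there everywhere.
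\end{proof}

\section{Construction of the network}\label{sec:real}
\subsection{}
The next lemma adapts the duality between stresses and expansive motions of a framework \cite{RW,CDR}.

\begin{lem}\label{lem:alt}
Let $X\subset\R^n$ be a finite set containing $0$ and $\ell$. At least one of the following holds.
\begin{description}
\item[(a)] $f$ is the conductance of a complete network with nodes $X$ and terminals $0,\ell$.
\item[(b)] There is a nontrivial monotone system on $X$ with $J(\ell)\leq J(0)$.
\end{description}
\end{lem}
\begin{proof}
Consider the homogeneous linear equations
\begin{equation}\label{eq:lp}
\sum_{y\neq x}c_k(x,y)(x-y)=A_k\eta(x),\qquad \ip{\ell}{\eta(x)}=\tau\big(\delta_\ell(x)-\delta_0(x)\big),
\end{equation}
for $x\in X$ and $k=1,\ldots,N$. The unknowns are $c_k(x,y)=c_k(y,x)>0$, $\tau>0$ and $\eta(x)\in\R^n$.

Suppose there is a solution, and normalize $\tau=1$. For positive $z$ put $U(x)=\ip{x}{V(z)}$. Then $U(0)=0$, $U(\ell)=1$, and by \eqref{eq:state}
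\[
\sum_kz_k\sum_yc_k(x,y)\big(U(x)-U(y)\big)=\ip{A(z)\eta(x)}{V(z)}=f(z)\big(\delta_\ell(x)-\delta_0(x)\big).
\]
Thus $U$ is the minimizing potential, and its energy is $f(z)$. This is (a).

Suppose there is no solution. By Stiemke's theorem of the alternative, some linear combination of the equations has zero coefficients at the $\eta(x)$, and nonnegative coefficients, not all zero, at the $c_k(x,y)$ and $\tau$. Call the multipliers $\varphi_k(x)$ and $J(x)$. The combination is
\begin{multline*}
\sum_k\sum_{\{x,y\}}c_k(x,y)\ip{\varphi_k(x)-\varphi_k(y)}{x-y}+\tau\big(J(0)-J(\ell)\big)\\
+\sum_x\Big\langle J(x)\ell-\sum_kA_k\varphi_k(x),\,\eta(x)\Big\rangle .
\end{multline*}
So the multipliers form a monotone system with $J(\ell)\leq J(0)$. For a trivial system all the coefficients would vanish. This is (b).
\end{proof}

\subsection{}
We now choose the outermost nodes. Fix $s>0$ such that all $s\lambda_k\in\D$. Let $K_0\subset\D$ be a small closed neighborhood, of constant Euclidean radius, of the convex hull of the points $s\lambda_k$ and $\ell-s\lambda_k$. It is a convex body with a unique outer unit normal at each boundary point. For a finite set $Y\subset\partial K_0$, invariant under $x\mapsto\ell-x$, put
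\[
Y_0=Y\cup\{0,\ell\},\qquad K=\conv Y_0,\qquad \Omega=\operatorname{int}K\subset\D.
\]
If $Y$ is a sufficiently fine net of $\partial K_0$, then $\ell/2$ and all $s\lambda_k$ lie in $\Omega$, and the following holds.
\begin{description}
\item[(N)] If $y\in Y$, $\sum A_kv_k\in\R\ell$, and $\ip{v_k}{y-x}\geq0$ for all $x\in K$ and all $k$, then all $v_k$ are zero.
\end{description}
Indeed, suppose (N) fails for a sequence of nets with mesh tending to zero. Normalize $(v_1,\ldots,v_N)$ and pass to a limit. This gives a point $b\in\partial K_0$ at which Lemma~\ref{lem:normal} fails for $Z=K_0$.

We fix such a set $Y$. Note that $(0,\ell)\subset\Omega$.

\begin{prop}\label{prop:rigid}
Every monotone system on $Y_0\cup\Omega$ with $J(\ell)\leq J(0)$ is trivial.
\end{prop}
\begin{proof}
Choose $\kappa$ as in Lemma~\ref{lem:mean}, and so small that $B_{1/2}\subset\Omega$. Then $B_t\subset\Omega$ for $0<t\leq1/2$. Let $\Gamma=\bigcup_{t>0}t\Omega$, the interior of the convex cone generated by $Y_0$.

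\emph{Step 1: a bound near the terminal.} Let $x$ range over a compact subset of $\Gamma$. There is $c>0$ such that
\[
\max\Big(\ip{w}{-x},\ \max_{y\in Y_0}\ip{w}{y}\Big)\geq c|w|\qquad\text{for all }w\in\R^n.
\]
For small $t>0$, monotonicity gives
\[
\ip{\varphi_k(tx)}{-x}\leq\ip{\varphi_k(0)}{-x},\qquad \ip{\varphi_k(tx)}{y-tx}\leq\ip{\varphi_k(y)}{y-tx}.
\]
Hence the dilated systems $\varphi_k(t\,\cdot)$ are locally uniformly bounded on $\Gamma$ as $t\to0$. In particular, the nondecreasing function $a$ has a finite limit $a(0+)$.

\emph{Step 2: $J(0)\leq a(0+)$.} By (M2) and (M3) there are $t_\nu\to0$ such that $\varphi_k(t_\nu\,\cdot)$ converges almost everywhere on $\Gamma$ to a monotone system $\psi_k$. By dominated convergence, the mean value of the $J$-function of this system over each ball $B_t$ equals $a(0+)$. By Lemma~\ref{lem:mean}, it agrees with a trivial system $v_k+S_kx$ in a neighborhood of $(0,\ell)$. By Lemma~\ref{lem:cont}, applied to the difference, it agrees with that system on all of $\Omega$.

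The $J$-function of the trivial system is affine and equals $a(0+)$ at the centers $t\ell$. It therefore has this value at $0$. By \eqref{eq:J},
\[
a(0+)=\sum_k\ip{\lambda_k}{v_k}.
\]
For almost every $x\in\Omega$ we have
\[
\ip{\varphi_k(0)}{x}\leq\lim_\nu\ip{\varphi_k(t_\nu x)}{x}=\ip{v_k+S_kx}{x}=\ip{v_k}{x}.
\]
By continuity this holds at $x=s\lambda_k$. Summing over $k$ and using \eqref{eq:J} gives $J(0)\leq a(0+)$.

\emph{Step 3: equality.} We have shown that $J(0)\leq a(0+)\leq a(1/2)$. The maps $-\varphi_k(\ell-x)$ also form a monotone system on $Y_0\cup\Omega$, with the function $-J(\ell-x)$. The same argument applied to it gives $-J(\ell)\leq-a(1/2)$. Since $J(\ell)\leq J(0)$, we have
\[
J(0)=a(1/2)=J(\ell),
\]
and the function $a$ is constant on $(0,1/2]$ for both systems. By Lemma~\ref{lem:mean}, our system is trivial on a neighborhood of $(0,\ell/2]$ and on a neighborhood of $[\ell/2,\ell)$. These neighborhoods overlap in a ball, so the two trivial systems coincide. Subtract this trivial system. The displayed equalities persist, and by Lemma~\ref{lem:cont} the system now vanishes on $\Omega$.

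\emph{Step 4: the points of $Y_0$.} For $y\in Y$ and $x\in\Omega$ we have $\ip{\varphi_k(y)}{y-x}\geq0$. So $\varphi_k(y)=0$ by (N). At the terminal, $\ip{\varphi_k(0)}{x}\leq0$ on $\Omega$, while
\[
\sum_k\ip{\varphi_k(0)}{s\lambda_k}=sJ(0)=s\,a(1/2)=0.
\]
Thus the linear function $\ip{\varphi_k(0)}{\cdot}$ attains its maximum over $\Omega$ at the interior point $s\lambda_k$. Hence $\varphi_k(0)=0$. By symmetry, $\varphi_k(\ell)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(ii)$\Rightarrow$(i)}]
Let $Q$ be a countable dense subset of $\Omega$. Let $X_\nu$ consist of $Y_0$ and the first $\nu$ points of $Q$. Suppose that alternative (a) of Lemma~\ref{lem:alt} fails for every $X_\nu$. Then each $X_\nu$ carries a nontrivial monotone system with $J(\ell)\leq J(0)$. Its restriction to $Y_0$ is nontrivial, by (M1).

Subtract a trivial system and multiply by a positive number, so that this restriction is a unit vector orthogonal to the restrictions of all trivial systems. By (M1) the systems are now bounded on each compact subset of $\Omega$, uniformly in $\nu$. A subsequence converges pointwise on $Y_0\cup Q$. By (M3) the limit extends to a monotone system on $Y_0\cup\Omega$. It satisfies $J(\ell)\leq J(0)$, and it is nontrivial on the finite set $Y_0$ by the normalization. This contradicts Proposition~\ref{prop:rigid}.
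\end{proof}

\section{Functions which need no transformers}\label{sec:cons}
\subsection{}
Condition (iii) of Theorem~\ref{thm:main} is a first-order statement about the coefficients of $p$ and $q$, with matrices of a size fixed by $N$ and $d$. Tarski's theorem therefore gives the following.

\begin{cor}
There is an algorithm which decides whether a rational function with real algebraic coefficients is the conductance of a complete network.
\end{cor}

An arbitrarily small series impedance always removes the obstruction.

\begin{cor}\label{cor:series}
Let $f$ have a definite representation, let $\varepsilon>0$, and put $S=z_1+\cdots+z_N$.
\begin{description}
\item[(a)] The function $(1/f+\varepsilon/S)^{-1}$ is the conductance of a complete network.
\item[(b)] If the representation admits a splitting \eqref{eq:split} with all $g_k\geq0$ on $\Delta$, then $f+\varepsilon S$ is the conductance of a complete network.
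\end{description}
\end{cor}
\begin{proof}
The function $F$ in (a) is represented by the pencil $A(z)\oplus S/\varepsilon$ and the vector $(\ell,1)$. The last coordinate of its state is $\varepsilon F/S$. Take $g_k=F/S$ for all $k$. For (b), replace $A_k$ by $A_k+\varepsilon\ell\ell^{\top}$ and $\lambda_k$ by $\lambda_k+\varepsilon\ell$. The state does not change.
\end{proof}

\subsection{}
When the kernel identity \eqref{eq:ker} holds with strictly positive Gram matrices, no correction is needed.

\begin{thm}\label{thm:strict}
Let $p,q$ be real forms of degrees $d,d-1$ which satisfy \eqref{eq:gram} with positive definite matrices $G_k$. Then $p/q$ is the conductance of a complete network. For all $N\geq2$ and $d\geq1$, these pairs $(p,q)$ form a nonempty open set.
\end{thm}
\begin{proof}
Taking $\zeta=z$ in \eqref{eq:gram} shows that $pq>0$ on $\Delta$. We may assume $p,q>0$ there. Write $q=\ip{\ell}{m}$ and $G(z)=\sum z_kG_k$. Then \eqref{eq:gram} says that $G(z)m(z)=p(z)\ell$. So every complex zero of $p$ is a zero of $\det G$. For $z\in\Delta$, the polynomial $t\mapsto p(z+te_k)$ thus has degree $d$ and only negative zeros. Hence $\partial_kp(z)>0$. Euler's identity $p=\sum z_k\partial_kp/d$ now supplies the vectors $\gamma_k$ in condition (iii), where coprimality is not needed.

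For openness it suffices to show that the right side of \eqref{eq:gram}, with arbitrary symmetric $G_k$, gives all forms of bidegree $(d,d-1)$. A functional annihilating these expressions corresponds to a $(2d-1)$-linear form $L$ on $\R^N$. It is symmetric in its first $d$ arguments, and it changes sign when the arguments $2,\ldots,d$ are exchanged with $d+1,\ldots,2d-1$. It is then also symmetric in the arguments $1,d+1,\ldots,2d-1$, and so in all of them. Hence $L=-L=0$.

For an example, put $t=z_1+\cdots+z_N$ and $x=\varepsilon(z_1,\ldots,z_{N-1})$. Define
\[
P_0=1,\qquad P_1=t,\qquad P_{j+1}=tP_j-P_{j-1}\sum_ix_i^2.
\]
On $\bigoplus_{j<d}(\R^{N-1})^{\otimes j}$ let $C(x)$ be left tensor multiplication by $x$, set to zero on the last summand. The pencil $A(z)=tI+C(x)+C(x)^{\top}$ has positive definite coefficients for small $\varepsilon>0$. It maps $\bigoplus_j(-1)^jP_{d-1-j}\,x^{\otimes j}$ to $P_d\oplus0\oplus\cdots\oplus0$. The entries of the former vector span all forms of degree $d-1$, by induction on the degree in $t$. So that vector is $Tm(z)$ with $T$ injective. Then $(p,q)=(P_d,P_{d-1})$ satisfies \eqref{eq:gram} with $G_k=T^{\top}A_kT$.
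\end{proof}

\subsection{}
In three variables the hypothesis of Theorem~\ref{thm:strict} follows from positive realness and general position.

\begin{thm}\label{thm:generic}
Let $f=p/q\in\RP_3$, where $p,q$ are coprime, $\deg p=d\geq2$, and $p$ has no zeros on $\Delta$. Suppose that the complex projective curve $p=0$ is smooth, and that the curve $q=0$ meets it transversally and only at nonreal points. Then $f$ is the conductance of a complete network.
\end{thm}
\begin{proof}
We may take $p(e),q(e)>0$. For real $x$, the function $t\mapsto f(x+te)$ maps the upper half-plane into itself. So $p$ is hyperbolic with respect to $e$, and $q$ interlaces $p$.

Let $\Sigma$ contain one point from each conjugate pair of intersection points. We use the following result of Plaumann and Vinzant \cite[Construction 4.5 and Theorem 4.6]{PV}, after a rescaling. There is a Hermitian $d\times d$ pencil $M(z)=\sum z_kM_k$ with $M(e)>0$ and $\det M=p$, such that the first column $u(z)$ of $\adj M(z)$ has first entry $q$ and vanishes on $\Sigma$. Moreover, any given form of degree $d-1$ vanishing on $\Sigma$ can be made a linear combination of the entries of $u$.

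Since $\det M\neq0$ on $\Delta$, each $M_k$ is positive definite. Write $u=Tm$. For real $z,\zeta$ we have $u(\zeta)^*M(z)u(z)=p(z)q(\zeta)$. Thus \eqref{eq:gram} holds with $G_k=\operatorname{Re}(T^*M_kT)$. The kernel of $G_k$ consists of the real vectors $w$ with $Tw=0$. Regarded as functionals on forms of degree $d-1$, these are the real functionals that annihilate the entries of $u$.

Average these solutions of \eqref{eq:gram} over finitely many pencils, chosen so that for every $\Sigma$ the corresponding entries span all forms of degree $d-1$ vanishing on $\Sigma$. A functional $w$ in the kernel of an averaged $G_k$ annihilates all these forms. For a fixed $\Sigma$, it is therefore a linear combination of the evaluations at the points $s\in\Sigma$, with coefficients $\alpha_s$.

Replace one point $s$ by $\bar s$, and let $M'$, $u'$ belong to the new set. We claim that $u'(s)\neq0$. By Hermitian symmetry, the first row of $\adj M'$ vanishes at $s$. The $2\times2$ minors of $\adj M'$ are divisible by $p$. If $u'(s)=0$, then every entry of $q\adj M'$ would vanish to second order at $s$ along the curve $p=0$. Transversality would give $\adj M'(s)=0$, contradicting smoothness.

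An entry of $u'$ which is nonzero at $s$ vanishes on $\Sigma\setminus\{s\}$ and is annihilated by $w$. So $\alpha_s=0$. Hence $w=0$, and Theorem~\ref{thm:strict} applies.
\end{proof}

\section{A function of three variables which needs transformers}\label{sec:three}
\begin{thm}\label{thm:three}
There is a function $f\in\RB_3$, with a definite representation by rational $6\times6$ matrices, which is not the conductance of any network, complete or not.
\end{thm}

The example is built from three flags with widely separated weights. Triangular arrays attached to three flags appear in \cite{FoG}, and tropical limits of definite pencils in \cite{Sp}.

\subsection{}
Let $T_j=\{\alpha\in\mathbb{Z}_+^3:|\alpha|=j\}$, where $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. Give each of the fifteen elements of $T_4$ a label:
\[
\begin{array}{llllll}
\text{label }1:&(4,0,0),&(3,1,0),&(2,2,0),&(1,1,2),&(0,1,3);\\
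\text{label }2:&(0,4,0),&(0,3,1),&(0,2,2),&(2,1,1),&(3,0,1);\\
\text{label }3:&(0,0,4),&(1,0,3),&(2,0,2),&(1,2,1),&(1,3,0).
\end{array}
\]
For each $k$ and each $i=0,\ldots,4$, there is an element $\alpha$ with label $k$ and $\alpha_k=i$.

We define vectors $v_\beta\in\mathbb{Q}^6$ for $\beta\in T_5$. The six with $\beta_1=0$ form the standard basis. The others are determined, by induction on $\beta_1$, by the following rule: if $\alpha\in T_4$ has label $k$, then $v_{\alpha+e_k}$ is the midpoint of the other two vectors $v_{\alpha+e_j}$. With $\ell=(1,\ldots,1)$ we have $\ip{\ell}{v_\beta}=1$.

For $|\alpha|\leq5$ let $L_\alpha$ be the span of the $v_\beta$ with $\beta\geq\alpha$ coordinatewise. In each triple of the rule, any two vectors determine the third linearly. Moving along a row of the array, we find that for $|\alpha|\leq4$
\begin{equation}\label{eq:row}
L_\alpha=L_{\alpha+e_k}+\R v_\beta\qquad\text{whenever }\beta\geq\alpha,\ \beta_k=\alpha_k.
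\end{equation}
Since $\dim L_0=6$, and $\dim L_\beta=1$ for $\beta\in T_5$, it follows that $\dim L_\alpha=6-|\alpha|$. In particular the sum in \eqref{eq:row} is direct.

For $i=0,\ldots,5$ choose a rational vector $w_{k,i}$ orthogonal to $L_{(i+1)e_k}$ but not to $L_{ie_k}$, where $L_{6e_k}=0$. Then $\ip{w_{k,i}}{v_\beta}$ is zero for $\beta_k>i$ and nonzero for $\beta_k=i$. By induction on $|\alpha|$,
\begin{equation}\label{eq:basis}
\{w_{k,i}:\ k=1,2,3,\ i<\alpha_k\}\ \text{ is a basis of }L_\alpha^\perp.
\end{equation}

\begin{lem}\label{lem:inside}
If $\ip{\lambda}{v_\beta}\geq0$ for all $\beta\in T_5$, and $\ip{\lambda}{v_{5e_k}}=0$ for some $k$, then $\lambda=0$.
\end{lem}
\begin{proof}
Suppose $\lambda\perp L_{(i+1)e_k}$, where $0\leq i\leq4$. Take $\alpha$ with label $k$ and $\alpha_k=i$. Then $\lambda$ is orthogonal to $v_{\alpha+e_k}$, which is the midpoint of two vectors $v_\beta$ with $\beta_k=i$. By nonnegativity, $\lambda$ is orthogonal to both. So $\lambda\perp L_{ie_k}$ by \eqref{eq:row}. Descending from $i=4$ to $i=0$ gives $\lambda=0$.
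\end{proof}

\subsection{}
Let $f$ and $V$ be given by \eqref{eq:lr} with the positive definite matrices
\[
A_k=\sum_{i=0}^5\varepsilon^i\,w_{k,i}w_{k,i}^{\top},\qquad 0<\varepsilon<1.
\]
Thus $f=p/q$, where $p=\det A$ and $q=\ip{(\adj A)\ell}{\ell}$. Limits below are taken as $\varepsilon\to0$.

For $\beta\in T_5$ put $z^\beta=(\varepsilon^{-\beta_1},\varepsilon^{-\beta_2},\varepsilon^{-\beta_3})$. We have
\begin{equation}\label{eq:lim}
V(z^\beta)\to v_\beta,\qquad f(z^\beta)\geq c>0,\qquad V(e_k)\to v_{5e_k},\qquad f(e_k)=O(\varepsilon^5).
\end{equation}
Indeed, $f(z^\beta)\leq\ip{A(z^\beta)v_\beta}{v_\beta}=O(1)$. Hence $\ip{w_{k,i}}{V(z^\beta)}\to0$ for $i<\beta_k$, and the first limit follows from \eqref{eq:basis} and $\ip{\ell}{V}=1$. The lower bound holds because the vectors $w_{k,i}$ with $i\leq\beta_k$ span $\R^6$ and have weights at least $1$ in $A(z^\beta)$. Comparison with the vector $v_{5e_k}$ gives the last two assertions in the same way.

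\begin{lem}\label{lem:zeros}
For small $\varepsilon$, every quintic form which vanishes at the real common zeros of $p$ and $q$ is a linear combination of the entries of $qV$.
\end{lem}
\begin{proof}
We find one real common zero for each $\alpha\in T_4$. Put $z_k=x_k\varepsilon^{-\alpha_k}$ with $x_k\neq0$. It suffices to choose a real $x$ so that $A(z)y=0$ for some nonzero $y\perp\ell$.

As coordinates of $y$ take the four numbers $\ip{w_{k,i}}{y}$ with $i<\alpha_k$, denoted together by $s$, and the orthogonal projection $t$ of $y$ onto the plane $L_\alpha$. Let $u_k$ be the projection of $w_{k,\alpha_k}$ onto $L_\alpha$. In these coordinates, negative powers of $\varepsilon$ occur in the quadratic form of $A(z)$ only on the diagonal of the $s$-block, through the four terms $x_k\varepsilon^{i-\alpha_k}$. The inverse of this block is therefore analytic in $(\varepsilon,x)$ near $\varepsilon=0$, and it vanishes at $\varepsilon=0$. Eliminating $s$, the equation $A(z)y=0$ becomes
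\[
s=H(\varepsilon,x)t,\qquad M(\varepsilon,x)t=0,
\]
where $H$ and $M$ are real analytic, $H(0,x)=0$, and $M(0,x)=\sum x_ku_ku_k^{\top}$.

The condition $y\perp\ell$ is a nonzero linear condition on $t$. It has an analytic solution $t(\varepsilon,x)$ such that $t(0,x)=t_0$ spans $L_\alpha\cap\ell^\perp$. At $\varepsilon=0$ the remaining equation $M(\varepsilon,x)t(\varepsilon,x)=0$ reads
\begin{equation}\label{eq:dep}
\sum_{k=1}^3x_k\ip{u_k}{t_0}u_k=0.
\end{equation}
Each $u_k$ is nonzero and orthogonal to $v_{\alpha+e_k}$. These three vectors $v_{\alpha+e_k}$ are distinct points of the line $\ip{\ell}{\cdot}=1$ in $L_\alpha$. So the $u_k$ are pairwise independent, and $\ip{u_k}{t_0}\neq0$. Thus \eqref{eq:dep} has a solution with $x_3=1$ and $x_1x_2\neq0$, and its Jacobian in $(x_1,x_2)$ is nonsingular. The implicit function theorem gives a real common zero
\[
\zeta^{(\alpha)}=\big(x_k^{(\alpha)}(\varepsilon)\,\varepsilon^{-\alpha_k}\big)_{k=1}^3,\qquad x_k^{(\alpha)}(0)\neq0.
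\]

For $\alpha,\gamma\in T_4$, with Euclidean norms in the exponents,
\[
\varepsilon^{(\|\alpha\|^2+\|\gamma\|^2)/2}\big(\zeta^{(\alpha)}\big)^\gamma=\varepsilon^{\|\alpha-\gamma\|^2/2}\big(x^{(\alpha)}(\varepsilon)\big)^\gamma .
\]
This $15\times15$ matrix tends to an invertible diagonal matrix. So the fifteen points impose independent conditions on quartics. Multiplying by $z_1$, we see that they do so on quintics as well. The quintics vanishing at them form a space of dimension $21-15=6$. The six entries of $qV$ lie in this space by Lemma~\ref{lem:poly}, and they are linearly independent by \eqref{eq:lim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We show that every sufficiently small rational $\varepsilon$ works. Suppose instead that $f$ is the conductance of a network for a sequence of values $\varepsilon\to0$. By Lemmas~\ref{lem:poly} and~\ref{lem:zeros}, the potential at each node of that network is a linear combination of the entries of $V$. Proposition~\ref{prop:nec} then gives vectors $\lambda_k\in\R^6$, depending on $\varepsilon$, such that
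\[
f(z)=\sum_{k=1}^3z_k\ip{\lambda_k}{V(z)},\qquad \ip{\lambda_k}{V(z)}\geq0\quad(z\in\Delta).
\]
Let $\rho=\max_k|\lambda_k|$. By homogeneity these relations hold at all the points $z^\beta$. Taking $\beta=(2,2,1)$ and using \eqref{eq:lim}, we get $\rho\geq c'\varepsilon^2$.

Pass to a subsequence along which the maximum is attained at a fixed $k$, and $\lambda_k/\rho$ converges to a unit vector $\lambda$. By \eqref{eq:lim}, $\ip{\lambda}{v_\beta}\geq0$ for all $\beta$, and
\[
\ip{\lambda}{v_{5e_k}}=\lim\frac{\ip{\lambda_k}{V(e_k)}}{\rho}=\lim\frac{f(e_k)}{\rho}=0.
\]
This contradicts Lemma~\ref{lem:inside}.
\end{proof}

As in \cite{PS}, the ratio of a rectangle is its horizontal side divided by its vertical side, and tilings are finite.

\begin{cor}\label{cor:tiling}
For every $N\geq3$ there are positive numbers $c_1,\ldots,c_N$ and a function $f\in\RB_N\subset\RP_N$ with rational coefficients such that a rectangle of ratio $f(c_1,\ldots,c_N)$ cannot be tiled by rectangles of ratios $c_1,\ldots,c_N$.
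\end{cor}
\begin{proof}
Regard the function of Theorem~\ref{thm:three} as a function of $N$ variables, and take the $c_k$ algebraically independent over $\mathbb{Q}$. A tiling gives a network $G$ with integer weights such that $Y_G(c)=f(c)$ \cite{BSST}. By algebraic independence, $Y_G=f$. Setting $z_k=z_3$ for $k>3$ contradicts Theorem~\ref{thm:three}.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}
For $N\leq2$, transformers can always be removed. For $N\geq3$, Theorem~\ref{thm:main} decides whether a function is realized by a complete network. In three variables the answer is positive for every positive real function in general position (Theorem~\ref{thm:generic}). When the numerator and the denominator have enough real common zeros, there may be no network at all (Theorem~\ref{thm:three}).

For networks in which some weights vanish, we have proved only the necessary condition of Proposition~\ref{prop:nec} and its partial converse, Corollary~\ref{cor:series}(b).

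\begin{prob}
Characterize the conductances of arbitrary networks. Is membership in this class decidable?
\end{prob}

Our existence proof uses compactness, and it gives no estimate of the size of the network.

\begin{prob}
Bound the number of nodes in Theorem~\ref{thm:main} in terms of the representation and the splitting.
\end{prob}

Tilings correspond to planar networks, and the networks constructed here need not be planar.

\begin{prob}
Is every function in Theorem~\ref{thm:generic} the conductance of a planar network with both terminals on the outer face?
\end{prob}

\end{document}
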